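\documentclass[amsmath,amssymb,nofootinbib]{revtex4}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\A}{\mathcal A}
\newcommand{\Ls}{\mathcal L}
\newcommand{\Ds}{\mathcal D}
\newcommand{\Om}{\hat\Omega}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Hawking radiation from Unruh's and canonical acoustic black holes in a viscous fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the Hawking spectrum of three-dimensional acoustic black holes in a fluid with viscosity and the accompanying quantum noise. In every partial wave, and for a general class of relaxation laws, it equals the greybody Planck spectrum up to an error of first order in the viscosity. This order is optimal. The proof rests on an exact anomaly identity. We also obtain the crossover to the classical regime of a warm fluid, and we show that the canonical black hole has no growing modes at small viscosity.
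\end{abstract}
\maketitle

\section{Introduction}

A horizon with surface gravity $\kappa$ radiates at the temperature $T_H=\kappa/2\pi$ \cite{Hawking}. Unruh observed that the same should hold for sound in a fluid that becomes supersonic \cite{Unruh81}, and Visser introduced the canonical acoustic black hole, the incompressible flow into a point sink \cite{Visser}. B\'ecar, Gonz\'alez, Pulgar and Saavedra \cite{BGPS} applied to these two flows the anomaly method of Robinson and Wilczek \cite{RW} and the tunneling method \cite{SP,PW}. They found $T_H=a/2\pi$, where $a$ is the velocity gradient at Unruh's horizon, and $T_H=c/\pi r_0$ for a canonical horizon of radius $r_0$.

Both methods use the wave equation down to arbitrarily short wavelengths. So do the rigorous derivations of the Hawking effect from the short-distance form of the quantum state \cite{FH,MP,Alves}. A real fluid does not obey that equation, and one must ask whether the radiation survives \cite{Jacobson}. For conservative dispersion there is a long series of positive answers \cite{Unruh95,BMPS,Corley,US,CPF,DLS}. In an ordinary fluid, however, the leading correction is viscous damping, which also brings noise. Visser wrote down the viscous wave equation \cite{Visser}, and Parentani showed how to quantize a damped field by coupling it to a freely falling bath \cite{Parentani}. The work closest to ours is that of Adamek, Busch and Parentani \cite{ABP} and of Robertson and Parentani \cite{RP}. Using a de Sitter description of the near-horizon region, approximate modes and numerical evaluation, they found in $1+1$ dimensions that weak dissipation preserves the spectrum, and they studied how a warm bath changes it. To our knowledge, no error bound has been proved for this problem, and it has not been solved in three space dimensions with backscattering.

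In this article we do both. Let $N$ be the outgoing occupation number at frequency $\omega$ and angular momentum $l$, and let $n_{\rm in}$ be the incoming one. Let $\Gamma$ be the greybody factor of the perfect fluid, and put $n_H=(e^{2\pi\omega/\kappa}-1)^{-1}$. For a viscosity of size $\nu$, with a general dependence on frequency, we prove
\begin{equation}\label{intro1}
N=(1-\Gamma)\,n_{\rm in}+\Gamma\, n_H+O(\nu).
\end{equation}
For a Newtonian fluid we also prove a formula that is uniform in the ambient temperature $T$. In it, $1+2n_H$ is multiplied by an explicit function of $T\sqrt{\nu/\kappa}/c$.

Our starting point is that the emission equals the failure of a frequency-projected current to be conserved. We call this failure the anomaly. It is not the gravitational anomaly of Ref.~\cite{RW}, but it plays the same role, since it can be computed without knowing the short-distance physics. The commutator estimates follow the technique of radial points \cite{Melrose,Vasy}, which has been used for other viscosity limits in Ref.~\cite{DZ}.

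The paper is arranged as follows. Section II sets up the viscous fluid and derives the anomaly identity. Section III applies it to Unruh's general flow and proves Eq.~(\ref{intro1}). Section IV treats the canonical black hole and its stability. Section V derives the detailed balance used in the tunneling method and extends the spectrum to a warm fluid. Section VI contains the conclusions. We set $\hbar=k_B=1$.

\section{Anomaly method for a viscous flow}

\subsection{Field equations}

Consider a smooth steady radial inflow with density $\rho(r)$, sound speed $c(r)$ and velocity $v(r)<0$, so that $\rho vr^2=-q$ is constant. At infinity $\rho$ and $c$ tend to positive constants, with corrections $O(r^{-2})$ that may be differentiated. We assume that
\begin{equation}
g=v^2-c^2
\end{equation}
vanishes only at $r=r_H$, and that $\kappa=d(c+v)/dr$ is positive there. We write $c_H=c(r_H)$. For Unruh's flow, with $c$ constant and $v=-c+a(r-r_H)+\dots$, one has $\kappa=a$.

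Let $\delta\mathbf v=\nabla\phi$, $\eta=\delta\rho/\rho$ and $D=\partial_t+\mathbf v\cdot\nabla$. The linearized continuity and Bernoulli equations are
\begin{equation}\label{fluid}
D\eta+\rho^{-1}\nabla\cdot(\rho\nabla\phi)=0,\qquad D\phi+c^2\eta+F=0 .
\end{equation}
For $F=0$ they give the wave equation of the acoustic metric. Bulk viscosity arises because each fluid element has internal degrees of freedom which relax after a compression \cite{LL}. We describe them by the quantum Langevin force \cite{CL,Parentani}
\begin{equation}\label{force}
F=b\,\zeta D(b\eta)-b\,\xi .
\end{equation}

The operator $\zeta$ acts along each fluid trajectory. It multiplies the component of comoving frequency $\Omega$, on which $D=-i\Omega$, by $\zeta(\Omega)$. This function is analytic in the upper half plane, is continuous up to the real axis, and satisfies $\zeta(-\bar\Omega)=\overline{\zeta(\Omega)}$. We assume
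\begin{equation}\label{disc}
|\zeta|^2\le\nu\,\re\zeta,\qquad \zeta(\Omega)=\nu_0+O(1/\Omega)\quad\text{for some }\nu_0>0 .
\end{equation}
In particular $|\zeta|\le\nu$. A Newtonian fluid has $\zeta=\nu$. Any relaxation law $\zeta=\nu_0+\sum_j\nu_j/(1-i\Omega t_j)$, with finitely many positive $\nu_j$ and $t_j$, is allowed with $\nu=\nu_0+\sum_j\nu_j$. The times $t_j$ are arbitrary, so the sound speed at high frequency may differ from $c$ by any amount.

The noise $\xi$ is delta-correlated between fluid elements, with respect to the mass measure $\rho\,d^3x$. Along each trajectory it has the spectrum required by the fluctuation-dissipation theorem,
\begin{equation}\label{FDT}
2\Omega\,\re\zeta(\Omega)\,[1+n_T(\Omega)],\qquad n_T(\Omega)=(e^{\Omega/T}-1)^{-1}.
\end{equation}
Finally, $b(r)$ is smooth, $0\le b\le1$ and $b(r_H)=1$. It is positive exactly on a finite interval $(r_-,r_+)$, with $0<r_-<r_H<r_+$. This cutoff lets the emitted waves reach infinity and keeps the bath away from the sink. It may equal one on any given shell.

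We use as radial coordinate the travel time $\tau=\int_{r_H}^r dr/v$. It is negative outside the horizon and positive inside, and $\rho r^2|dr|=q|d\tau|$. A prime on a function of $\tau$ denotes $d/d\tau$, and brackets denote the product of $L^2(d\tau)$. At the horizon
\begin{equation}
g'(0)=2\kappa c_H^2 .
\end{equation}
Take fields proportional to $q^{-1/2}Y_{lm}e^{-i\omega t}$ with $\omega>0$. Then $D=-i\Om$, where $\Om=\omega+i\partial_\tau$. Put
\begin{equation}
\chi=\eta+v^{-2}\phi',\qquad u=v^2\chi-i\omega\phi,\qquad V=l(l+1)/r^2 .
\end{equation}
For $\Phi=(\phi,\chi,\eta)$, Eqs.~(\ref{fluid}) become $\Ls\Phi=(0,0,F)$, with the symmetric operator
\begin{equation}\label{L}
\Ls=\begin{pmatrix}0&\partial_\tau&0\\-\partial_\tau&0&0\\0&0&0\end{pmatrix}+\mathcal V,\qquad
\mathcal V=\begin{pmatrix}-V&0&-i\omega\\0&v^2&-v^2\\ i\omega&-v^2&g\end{pmatrix}.
\end{equation}
The last row reads $g\eta=u+F$. The boundary term in Green's identity for $\Ls$ is $W(\Phi_1,\Phi_2)=\bar\phi_1\chi_2-\bar\chi_1\phi_2$, and $j=iW(\Phi,\Phi)$ is the outward flux of Klein-Gordon norm.

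\subsection{The exact spectrum}

For $r>r_+$ let $\Phi_{\rm out}$ and $\Phi_{\rm in}$ be the outgoing and incoming solutions. They have $j=1$ and $j=-1$, and $W(\Phi_{\rm out},\Phi_{\rm in})=0$. In this region the quantum field is $a_{\rm out}\Phi_{\rm out}+a_{\rm in}\Phi_{\rm in}$. We define $N$ by $\langle a^\dagger_{\rm out}(\omega)a_{\rm out}(\omega')\rangle=2\pi N\delta(\omega-\omega')$, and $n_{\rm in}$ in the same way. The incoming waves are uncorrelated with $\xi$.

An \emph{advanced mode} is a solution $\Psi=(\phi,\chi,\eta)$, with $\eta$ locally square integrable, of the adjoint equation
\begin{equation}\label{adv}
\Ls\Psi=(0,0,F),\qquad F=i\,b\,\Om\bar\zeta(\Om)\,y,\qquad y=b\eta ,
\end{equation}
such that
\begin{equation}\label{bc}
\Psi=0\quad(r<r_-),\qquad \Psi=\alpha\Phi_{\rm out}+\beta\Phi_{\rm in}\quad(r>r_+).
\end{equation}
In Sec.~III we show that for small $\nu$ there is exactly one with $\alpha=1$. Apply Green's identity to this mode and a stationary solution of Eqs.~(\ref{fluid}) and (\ref{force}). The friction terms cancel, leaving
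\begin{equation}
a_{\rm out}=\bar\beta\,a_{\rm in}+i\langle y,\xi\rangle .
\end{equation}
By Eq.~(\ref{FDT}), therefore, $N=|\beta|^2n_{\rm in}+2\langle y,\Om\,n_T(\Om)\re\zeta\;y\rangle$. Since $\Omega n_T(\Omega)=|\Omega|1_{\Omega<0}+|\Omega|n_T(|\Omega|)$, this is
\begin{equation}\label{exact}
N=|\beta|^2n_{\rm in}+P_-+P_T ,
\end{equation}
where
\begin{equation}\label{P}
P_\pm=2\langle y,|\Om|\,1_{\pm\Om>0}\,\re\zeta\;y\rangle,\qquad
P_T=2\langle y,|\Om|\,n_T(|\Om|)\,\re\zeta\;y\rangle .
\end{equation}
The spontaneous emission $P_-$ carries an explicit factor $\nu$. It has a nonzero limit only because $y$ becomes singular at the horizon as $\nu\to0$.

\subsection{The anomaly}

Fix a smooth cutoff $\vartheta$, equal to one for $r\le 2r_+$ and to zero for large $r$. For $\Psi$ obeying Eq.~(\ref{bc}), the letters $\phi,\chi,\eta,u$ will refer in all estimates to $\Phi=\vartheta\Psi$. This function has compact support on the $\tau$ line, and
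\begin{equation}
\Ls\Phi=(0,0,F)+G,\qquad G=\vartheta'\,(\chi_\Psi,-\phi_\Psi,0).
\end{equation}
The term $G$ is smooth, and all its norms are $O(|\alpha|+|\beta|)$. Away from the support of $\Phi$ we modify $\mathcal V$ to be constant at large $|\tau|$, keeping $g\ne0$ for $\tau\neq0$.

Let $\langle\Omega\rangle=(1+\Omega^2)^{1/2}$ and define
\begin{equation}
\|f\|_s=\|\langle\Om\rangle^sf\|_{L^2},\qquad \nn\Psi_s=\|\eta\|_{-s}+|\alpha|+|\beta| .
\end{equation}
The first two rows of $\Ls$, with zero data inside $r_-$, give $\phi$ and $\chi$ as Volterra integrals of $\eta$ with smooth kernels. Hence
\begin{equation}\label{gain}
\|\phi\|_{1-s}+\|\chi\|_{1-s}+\|u\|_{1-s}\le C\nn\Psi_s .
\end{equation}
Throughout, constants may depend on the flow, on $b$, on $l$, and on a compact interval of frequencies $\omega>0$. Unless we say otherwise they do not depend on $\zeta$, $\nu$ or $T$.

We write $m\in S^\delta$ if $|\partial_\Omega^km|\le C_k\langle\Omega\rangle^{\delta-k}$ for all $k$. We abbreviate $m(\Om)$ to $m$, and $(dm/d\Omega)(\Om)$ to $m'$. Let $f(\tau)$ be smooth and constant at large $|\tau|$. The following facts are standard \cite{Taylor}, and follow from Taylor's formula in the Fourier kernel $[m(\Omega)-m(\Omega_1)]\hat f(\Omega-\Omega_1)$ of the commutator.
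\begin{itemize}
\item If $m'\in S^{\delta-1}$, then $[m,f]$ has order $\delta-1$ on the Sobolev scale, and $-i[m,f]-f'm'$ has order $\delta-2$. The bounds involve finitely many of the constants $C_k$ of $m'$.
\item If $m'$ has compact support, then $[m,f]$ has every negative order.
\end{itemize}

Let $m$ be real. Take the imaginary part of $\langle m\Phi,\Ls\Phi\rangle$. The derivative part of $\Ls$ commutes with $m$, and $bm\eta=my+[b,m]\eta$. For an advanced mode we obtain the exact identity
\begin{equation}\label{anomaly}
2\langle y,m\,\Om\,\re\zeta\;y\rangle+E_m=\A_m(\Psi),
\end{equation}
where
\begin{equation}\label{AE}
\A_m(\Psi)=\langle\Phi,-i[m,\mathcal V]\Phi\rangle-2\im\langle m\Phi,G\rangle,\qquad
E_m=2\im\langle[b,m]\eta,\,i\Om\bar\zeta y\rangle .
\end{equation}

If $m$ has compact support, the computation is valid for any distribution. Choose a sequence of such $m$, bounded in $S^0$, with $\Omega m\ge0$ and tending to ${\rm sign}\,\Omega$ for $|\Omega|\ge1$. The terms $\A_m$ and $E_m$ stay bounded, and $\re\zeta\to\nu_0$ at infinity, so $y\in H^{1/2}$. Thus all the quantities (\ref{P}) are finite, and Eq.~(\ref{anomaly}) holds for every real $m\in S^0$. For $m=1$ it gives $P_+-P_-=|\alpha|^2-|\beta|^2$, which is the conservation of the commutator of $a_{\rm out}$.

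The anomaly $\A_m$ contains no reference to $\zeta$. We need two of its properties. First, if $m$ is constant on each of the half lines $\pm\Omega\ge1$, then $\A_m$ is a bounded quadratic form in the norm $\nn\Psi_s$ for \emph{every} $s$. It is therefore insensitive to short distances. Second, for $m\in S^\delta$ and $s+s'=2-\delta$,
\begin{equation}\label{expand}
\A_m(\Psi)=\langle\eta,g'm'\eta\rangle+O\big(\nn\Psi_s\,\nn\Psi_{s'}\big),
\end{equation}
with a constant proportional to a seminorm of $m$ in $S^\delta$. Indeed, every entry of $\mathcal V$ other than $g$ is paired with $\phi$ or $\chi$, which gain a derivative by Eq.~(\ref{gain}).

\section{Unruh's acoustic black hole}

\subsection{The perfect fluid}

Put $z=v^2\chi+i\omega\phi$ and $\lambda=\omega/\kappa$. The system $\Ls\Phi=(0,0,F)$ takes the form
\begin{equation}\label{uz}
u'=2i\omega v^2\eta+a_1u+a_2z,\qquad z'=a_3u+a_4z,\qquad g\eta=u+F,
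\end{equation}
with smooth coefficients $a_k$. The flux is $j=(|u|^2-|z|^2)/2\omega v^2$.

For $F=0$ the horizon is a regular singular point with exponents $0$ and $i\lambda$. The smooth solution $\Phi_{\rm reg}$ has $u(0)=0$ and $z(0)=1$. Its flux is negative, so its incoming coefficient is nonzero. The other solution has $u=(-\tau)^{i\lambda}[u_0+O(\tau)]$ and $z=O(\tau)$ outside the horizon. Its flux is positive, so its outgoing coefficient can be normalized to one. We extend it by zero inside the horizon and call it $\Psi_0$. Then
\begin{equation}\label{eta0}
\eta_0=(-\tau)_+^{-1+i\lambda}f_0(\tau),\qquad f_0\ \text{smooth},\qquad f_0(0)=-\frac{u_0}{2\kappa c_H^2},
\end{equation}
where the power is defined by analytic continuation in the exponent. It solves $\Ls\Psi_0=0$ as a distribution. Its flux is the greybody factor,
\begin{equation}\label{Gamma}
\Gamma=1-|\beta_0|^2=\frac{|u_0|^2}{2\omega c_H^2}.
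\end{equation}

Let us evaluate the anomaly on $\Psi_0$. Write $\hat\eta(\Omega)=\int\eta\,e^{i(\Omega-\omega)\tau}d\tau$. From Eq.~(\ref{eta0}),
\[
|\hat\eta_0(\Omega)|^2\to |f_0(0)|^2\,\frac{\pi e^{\pm\pi\lambda}}{\lambda\sinh\pi\lambda}\qquad(\Omega\to\pm\infty).
\]
Combining this with Eq.~(\ref{Gamma}) gives
\begin{equation}\label{limits}
\frac{g'(0)}{2\pi}|\hat\eta_0(+\infty)|^2=\Gamma(1+n_H),\qquad
\frac{g'(0)}{2\pi}|\hat\eta_0(-\infty)|^2=\Gamma n_H .
\end{equation}
In particular $\eta_0\in H^{-3/4}$, while $\tau\eta_0\in H^{1/4}$.

Let $m$ equal constants $m_\pm$ for $\pm\Omega\ge1$. Let $k(\Omega)$ be a smooth cutoff of compact support, equal to one on $[-1,1]$. Since $F=0$ for $\Psi_0$, the anomaly vanishes for every compactly supported multiplier. Hence $\A_m(\Psi_0)=\A_{m_\Lambda}(\Psi_0)$, where $m_\Lambda=m\,[1-k(\Omega/\Lambda)]$. Now $m_\Lambda=O(\Lambda^{-1/2})$ in $S^{1/2}$. We use Eq.~(\ref{expand}) with $s=s'=3/4$, and we replace $g'$ by $g'(0)$, which is allowed because $\tau\eta_0\in H^{1/4}$. This gives
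\[
\A_m(\Psi_0)=g'(0)\int\frac{d\Omega}{2\pi}\,\frac{dm_\Lambda}{d\Omega}\,|\hat\eta_0|^2+O(\Lambda^{-1/2}).
\]
Letting $\Lambda\to\infty$ and using Eq.~(\ref{limits}), we find
\begin{equation}\label{A0}
\A_m(\Psi_0)=\Gamma\,[\,m_+(1+n_H)-m_-\,n_H\,].
\end{equation}

We also need the response of the perfect fluid to a force. Suppose that $\Ls\Psi=(0,0,F)$, that $F$ is supported in $[r_-,r_+]$, and that Eq.~(\ref{bc}) holds. We claim that
\begin{equation}\label{response}
\nn{\Psi-\alpha\Psi_0}_4\le C\|F\|_{-2}.
\end{equation}
It suffices to treat $\alpha=0$. Given a smooth $h$, we construct a smooth solution of $\Ls\Xi=(0,0,\vartheta h)$. Substitute $u=g\eta-\vartheta h$ in the first of Eqs.~(\ref{uz}) and divide by $g/\tau$. The result is
\[
\tau\eta'+(1-i\lambda)\eta=R,\qquad\text{solved by}\qquad \eta(\tau)=\int_0^1t^{-i\lambda}R(t\tau)\,dt .
\]
Here $R$ is a combination of $h$, $h'$, $\tau\eta$ and $z$ with smooth coefficients, and $z$ is the Volterra integral given by the second of Eqs.~(\ref{uz}) with $z(0)=0$. On a short interval around $\tau=0$ the iteration is a contraction. Elsewhere the system is regular. So $\Xi$ exists, and $\|\eta_\Xi\|_{C^2}\le C\|h\|_{C^3}\le C\|h\|_4$ on compact sets. Subtracting a multiple of $\Phi_{\rm reg}$ makes $\Xi$ purely outgoing and preserves this bound.

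Green's identity for $\Xi$ and $\Psi$ then has no boundary term, so $\langle h,\eta\rangle=\langle\eta_\Xi,F\rangle$. This bounds $\|\eta\|_{-4}$. Green's identity for $\Phi_{\rm reg}$ and $\Psi$ bounds $\beta$. Equation (\ref{response}) follows.

\subsection{The viscous mode}

We first show that a nonzero advanced mode exists. In this paragraph $\zeta$ is fixed and constants may depend on it. Work on a compact $\tau$ interval containing the support of $b$ in its interior, and in the space $X=\{\eta\in L^2:\ b^2\eta\in H^1\}$. Equation (\ref{adv}) reads
\begin{equation}\label{fredholm}
\big[g\eta+\nu_0\,bD(b\eta)\big]+b(\bar\zeta-\nu_0)D(b\eta)-u[\eta]=0,
\end{equation}
where $u[\eta]$ is the Volterra integral used in Eq.~(\ref{gain}). The last two terms are compact maps from $X$ to $L^2$. This is because $(\bar\zeta-\nu_0)D$ is bounded, by Eq.~(\ref{disc}), and $\eta\mapsto b\eta$ is compact by Rellich's theorem. Now set the bracket equal to a given $f\in L^2$. Where $b=0$ we have $\eta=f/g$. Where $b>0$ we have a first order differential equation, with one free constant $y(0)$. Its solutions obey
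\[
\tfrac12\nu_0\,(|y|^2)'+g|\eta|^2=\re(\bar\eta f).
\]
Since $g$ has the sign of $\tau$, integrating away from the horizon in either direction shows that $\eta\in L^2$ and that $y$ is bounded. Thus $b^2\eta$ vanishes at the edges of the support of $b$, and $\eta\in X$. The bracket is therefore onto, with a one-dimensional kernel. So the operator in Eq.~(\ref{fredholm}) has index one, and it has a nonzero kernel.

Next we bound any advanced mode uniformly. Take $m=\Omega\langle\Omega\rangle^{-3/2}$, and define
\[
f=\langle\Om\rangle^{-3/4}\eta,\qquad \Ds=\langle y,\Om^2\langle\Om\rangle^{-3/2}\re\zeta\;y\rangle\ge0 .
\]
The first condition in Eq.~(\ref{disc}) gives
\begin{equation}\label{FD}
\|\Om\bar\zeta y\|_{-3/4}+\|F\|_{-3/4}\le C\sqrt{\nu\Ds}.
\end{equation}
Since $[b,m]$ has order $-3/2$, it follows that $|E_m|\le C\|f\|_0\sqrt{\nu\Ds}$. Also $m'=-\frac12\langle\Omega\rangle^{-3/2}+\frac32\langle\Omega\rangle^{-7/2}$. Equations (\ref{anomaly}) and (\ref{expand}) therefore yield
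\begin{equation}\label{redshift}
2\Ds+\tfrac12\langle f,g'f\rangle\le C\|f\|_0\sqrt{\nu\Ds}+C\nn\Psi_{3/4}\nn\Psi_{7/4}.
\end{equation}
The relation $g\eta=u+F$, together with Eqs.~(\ref{gain}) and (\ref{FD}), gives
\begin{equation}\label{elliptic}
\|gf\|_0^2\le C\nn\Psi_{7/4}^2+C\nu\Ds .
\end{equation}
The function $g$ vanishes only at the horizon, where $g'>0$. So $\frac12g'+Kg^2$ has a positive lower bound for some constant $K$. Add $K$ times Eq.~(\ref{elliptic}) to Eq.~(\ref{redshift}). For small $\nu$ the terms containing $\nu\Ds$ are absorbed on the left, and
\[
\nn\Psi_{3/4}^2+\Ds\le C\nn\Psi_{3/4}\nn\Psi_{7/4}.
\]
By interpolation between $\nn\Psi_{3/4}$ and $\nn\Psi_4$, the left side is at most $C\nn\Psi_4^2$.

On the other hand $\|F\|_{-2}\le C\nu\nn\Psi_{3/4}$, because $|\zeta|\le\nu$. Equation (\ref{response}) then gives $\nn\Psi_4\le C|\alpha|+C\nu\nn\Psi_{3/4}$. For small $\nu$ we conclude that $\nn\Psi_{3/4}^2+\Ds\le C|\alpha|^2$. In particular $\alpha=0$ forces $\Psi=0$. So there is a unique advanced mode with $\alpha=1$, and it satisfies
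\begin{equation}\label{uniform}
\nn\Psi_{3/4}^2+\Ds\le C,\qquad \nn{\Psi-\Psi_0}_4\le C\nu .
\end{equation}

\subsection{The Hawking spectrum}

Let $m$ be constant on each half line $\pm\Omega\ge1$. Then $[b,m]$ has every negative order, so $E_m=O(\nu)$ by Eq.~(\ref{uniform}). The anomaly is bounded in the norm $\nn{\cdot}_4$, so
\begin{equation}\label{match}
\A_m(\Psi)=\A_m(\Psi_0)+O(\nu).
\end{equation}
Choose $(m_+,m_-)=(1,0)$ or $(0,-1)$. The first term of Eq.~(\ref{anomaly}) then differs from $P_+$ or $P_-$ only through the band $|\Omega|\le1$, which contributes $O(\nu)$. With Eq.~(\ref{A0}) we get
\begin{equation}\label{Ppm}
P_+=\Gamma(1+n_H)+O(\nu),\qquad P_-=\Gamma n_H+O(\nu).
\end{equation}
Equation (\ref{uniform}) also gives $|\beta|^2=1-\Gamma+O(\nu)$, and
\[
P_T\le2\nu\,\|y\|_{-3/4}^2\,\sup_\Omega\,\langle\Omega\rangle^{3/2}|\Omega|\,n_T(|\Omega|)\le C\nu\,(1+T/\kappa)^{5/2}.
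\]
Inserting these estimates in Eq.~(\ref{exact}) proves our first result.

\medskip\noindent\textbf{Theorem 1.} \emph{Fix a flow and a profile $b$ as in Sec.~II, a partial wave $l$, and a compact interval of frequencies $\omega>0$. There are $\nu_*>0$ and $C$ such that, for every $\zeta$ obeying Eq.~(\ref{disc}) with $\nu\le\nu_*$ and every $T\ge0$, the stationary outgoing spectrum satisfies}
\begin{equation}\label{thm1}
\left|N-(1-\Gamma)\,n_{\rm in}-\frac{\Gamma}{e^{2\pi\omega/\kappa}-1}\right|\le C\nu\left[n_{\rm in}+(1+T/\kappa)^{5/2}\right].
\end{equation}

The order $\nu$ cannot be improved. Take $\zeta=\nu$ and keep $n_{\rm in}$ fixed. Raising the temperature from zero to a fixed $T>0$ changes $N$ by $P_T$. By Eq.~(\ref{uniform}),
\[
P_T=2\nu\,\langle b\eta_0,|\Om|\,n_T(|\Om|)\,b\eta_0\rangle+O(\nu^2),
\]
and the coefficient of $\nu$ is strictly positive.

For Unruh's flow the theorem gives $T_H=a/2\pi$. If $\Gamma$ is set to one, the Planck term integrates to the energy flux $\pi T_H^2/12$ of Ref.~\cite{BGPS}. No regularity of the quantum state at the horizon has been assumed here. The state is produced by the noise of the fluid.

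\section{Canonical acoustic black hole}

For the canonical black hole $\rho$ and $c$ are constant and $v=-cr_0^2/r^2$, so $\kappa=2c/r_0$. This flow has no viscous force of its own. Where $b=1$ and $\zeta=\nu$, the friction in Eq.~(\ref{force}) equals $-\nu\nabla^2\phi$. Equations (\ref{fluid}) are then the linearized barotropic Navier-Stokes equations for potential perturbations, with constant viscosity. Theorem 1 gives the temperature
\begin{equation}
T_H=\frac{c}{\pi r_0},
\end{equation}
with the perfect fluid greybody factors, which were computed numerically in Ref.~\cite{COM}.

The bath moves supersonically, so friction could in principle amplify sound and destroy the stationary regime. We now rule out growing modes. Set $c=r_0=1$ and fix $r_1<r_-$. Suppose that Eqs.~(\ref{fluid}) and (\ref{force}), with $\xi=0$, have a nonzero smooth solution on $r\ge r_1$. Suppose that it is proportional to $Y_{lm}e^{-i\omega t}$ with $\gamma=\im\omega>0$, and that it decays exponentially as $r\to\infty$. In this section we write
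\[
e=\tfrac12\big(|\eta|^2+|\phi_r|^2+V|\phi|^2\big),\qquad
\|f\|^2=\int_{r_1}^\infty|f|^2\,\frac{dr}{r^3},\qquad
\Ds_1=\re\langle Dy,\zeta Dy\rangle ,
\]
where $y=b\eta$. Equation (\ref{disc}) holds in the upper half plane, so $\|\zeta Dy\|_{L^2}^2\le\nu\Ds_1$.

Multiply the first of Eqs.~(\ref{fluid}) by $\bar\eta$ and the gradient of the second by $\nabla\bar\phi$, add them, and integrate the real part. The strain of the flow has eigenvalues $(2,-1,-1)/r^3$, so
\begin{equation}
2\gamma\int e\,r^2dr+2\|r\phi_r\|^2+\re\langle D\eta,F\rangle+\big[e-r^2\re(\bar\eta\phi_r)\big]_{r_1}=l(l+1)\|\phi\|^2 .
\end{equation}
The boundary term is at least $(1-r_1^2)\,e(r_1)$. Since $bD\eta=Dy-b'\eta$, we also have $\re\langle D\eta,F\rangle\ge\frac12\Ds_1-C\nu\|\eta\|^2$. Hence
\begin{equation}\label{Q}
Q:=\gamma\int e\,r^2dr+\|r\phi_r\|^2+\Ds_1+e(r_1)\le C\|\phi\|^2+C\nu\|\eta\|^2 .
\end{equation}

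Next multiply the identity $D(\bar\eta\phi)=-\phi\nabla^2\bar\phi-|\eta|^2-\bar\eta F$ by $r^{-3}$ and integrate by parts. This gives
\[
\|\eta\|^2\le C\Big(\|\phi_r\|^2+\|\phi\|^2+\|F\|^2+\gamma\|\eta\|\|\phi\|+|\phi(r_1)|^2+e(r_1)\Big).
\]
The right side is at most $C(Q+\|\phi\|^2)$. Here we use the trace inequality for $\phi(r_1)$, and Hardy's inequality $\int|\phi|^2dr\le4\int|\phi_r|^2r^2dr$ for the term with $\gamma$. Together with Eq.~(\ref{Q}) this yields, for small $\nu$,
\begin{equation}\label{apriori}
\|\eta\|+\|r\phi_r\|\le C\|\phi\|,\qquad \|F\|\le C\sqrt\nu\,\|\phi\| .
\end{equation}
The equation $i\omega\phi=v\phi_r+\eta+F$ then shows that $|\omega|\le C$.

Suppose now that such modes exist along a sequence $\nu\to0$, and normalize them by $\|\phi\|=1$. Along a subsequence, $\omega\to\omega_*$ with $\im\omega_*\ge0$, and $\phi$ converges weakly in $H^1_{\rm loc}$. For $r>r_+$ each $\phi$ is a multiple of the outgoing solution of the perfect fluid. When normalized by its Cauchy data at $r_+$, that solution is continuous in $\omega$ on the closed upper half plane. It is $O(1/r)$ uniformly for bounded $\omega$, and at $\omega=0$ it is the decaying static solution. So no norm escapes to infinity, and the limit is a nonzero outgoing solution with $F=0$.

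The singular solution at the horizon behaves as $|r-1|^{i\omega_*/2}$, or as a logarithm if $\omega_*=0$. It is not in $H^1$. The limit is therefore a nonzero multiple of the regular solution. For real $\omega_*\neq0$ this is impossible, since $j$ would have opposite signs at the horizon and at infinity. In the remaining cases put $f=1-r^{-4}$ and $\tilde\phi=\phi\exp(-i\omega_*\int dr/r^2f)$. The radial equation becomes $(r^2f\tilde\phi_r)_r-l(l+1)\tilde\phi+\omega_*^2r^2\tilde\phi/f=0$, and so
\[
\int_1^\infty\big(r^2f|\tilde\phi_r|^2+l(l+1)|\tilde\phi|^2\big)\,dr=\omega_*^2\int_1^\infty\frac{r^2}{f}\,|\tilde\phi|^2dr ,
\]
where the right side is absent if $\omega_*=0$. This excludes $\im\omega_*>0$. For $\omega_*=0$ it leaves only a constant, which does not decay. We have proved the following.

\medskip\noindent\textbf{Proposition.} \emph{For each $l$ and $b$ there is $\nu_*>0$ such that the canonical acoustic black hole has no growing mode, for any $\zeta$ obeying Eq.~(\ref{disc}) with $\nu\le\nu_*$.}

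\section{Detailed balance and the warm fluid}

In the tunneling method one identifies the ratio of emission to absorption with a Boltzmann factor. In our setting $P_-$ is the weight with which the outgoing wave is created together with an excitation of the bath, and $P_+$ is the weight with which it is exchanged for one. Equation (\ref{Ppm}) gives
\begin{equation}
P_-/P_+=e^{-2\pi\omega/\kappa}+O(\nu).
\end{equation}
Thus detailed balance at the Hawking temperature holds without a WKB approximation, and the greybody factor cancels.

Theorem 1 is not informative when $T$ is large, which is the case in ordinary fluids. We now treat all temperatures for a Newtonian fluid, $\zeta=\nu$. Define
\begin{equation}
\epsilon=\frac1{c_H}\sqrt{\frac{\nu}{2\kappa}},\qquad \Theta=\epsilon T,\qquad
M(p)=\int_0^\infty\frac{e^{-s}\,ds}{e^{\sqrt{p^2+s}/\Theta}-1},\qquad \bar n=M(0).
\end{equation}
For $p>0$ the function $M$ solves
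\begin{equation}\label{ODE}
2pM-\frac{dM}{dp}=\frac{2p}{e^{p/\Theta}-1}.
\end{equation}
For all $\Theta>0$ it satisfies
\begin{equation}\label{Mbounds}
0\le M\le\sqrt\pi\,\Theta,\qquad p^k\left|\frac{d^kM}{dp^k}\right|\le C_k\,\Theta\min(p,1/p)\quad(k\ge1).
\end{equation}
To see this, write $(e^{p/\Theta}-1)^{-1}=(\Theta/p)B(p/\Theta)$ with $B(x)=x/(e^x-1)$. Here $B\le1$ and each $x^kB^{(k)}(x)$ is bounded for $x>0$. For $p\ge1$ we differentiate under the integral, and for $p\le1$ we use Eq.~(\ref{ODE}) and induction.

Let $\sigma(\Omega)$ be smooth and odd, equal to zero for $|\Omega|\le\frac12$ and to ${\rm sign}\,\Omega$ for $|\Omega|\ge1$. We apply the anomaly identity with
\begin{equation}
m=\sigma(\Omega)M(\epsilon|\Omega|)=\bar n\,\sigma+m_1 .
\end{equation}
By Eq.~(\ref{Mbounds}),
\begin{equation}\label{symbols}
m_1=O(\Theta\epsilon^{1/2})\ \text{in }S^{1/2},\qquad m',\,m_1'=O(\Theta\epsilon^{-1/2})\ \text{in }S^{-3/2}.
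\end{equation}
By Eqs.~(\ref{FD}) and (\ref{uniform}), $\|\nu\Om y\|_{-3/4}$ and $\|F\|_{-3/4}$ are $O(\epsilon)$. The second estimate in Eq.~(\ref{symbols}) then gives $E_m=O(\Theta\epsilon^{1/2})$. The first, with Eq.~(\ref{expand}), gives
\[
\A_{m_1}(\Psi)=\langle\eta,g'm_1'\eta\rangle+O(\Theta\epsilon^{1/2}).
\]

Since $g$ has a simple zero and $b=1$ at the horizon, we can write $g'=2\kappa c_H^2b^2+hg$ with $h$ smooth. Commuting $b$ or $g$ through $m_1'$ costs $O(\Theta\epsilon^{1/2})$. The term with $h$ becomes $\langle\eta,h\,m_1'(u+F)\rangle$. It is also $O(\Theta\epsilon^{1/2})$: for $u$ we use $\|u\|_{1/4}\le C$ and the first estimate in Eq.~(\ref{symbols}), and for $F$ we use the second. Equations (\ref{anomaly}), (\ref{match}) and (\ref{A0}) now give
\begin{equation}\label{kinetic}
\big\langle y,(2\nu\Om m-2\kappa c_H^2m_1')\,y\big\rangle=\bar n\,\Gamma\,(1+2n_H)+O(\Theta\epsilon^{1/2}).
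\end{equation}

Because $\nu=2\kappa c_H^2\epsilon^2$, Eq.~(\ref{ODE}) says that the multiplier on the left equals $2\nu|\Omega|n_T(|\Omega|)$ for $|\Omega|\ge1$. For $|\Omega|\le1$ both expressions are $O(\Theta\epsilon)$. So the left side of Eq.~(\ref{kinetic}) is $P_T+O(\Theta\epsilon)$. With Eqs.~(\ref{exact}) and (\ref{Ppm}) we arrive at our second result.

\medskip\noindent\textbf{Theorem 2.} \emph{In the setting of Theorem 1 with $\zeta=\nu$, and uniformly in $T\ge0$,}
\begin{equation}\label{thm2}
N=(1-\Gamma)\,n_{\rm in}+\Gamma\,n_{\rm eff}+O\big(\nu(1+n_{\rm in})+T\nu^{3/4}\big),
\end{equation}
\emph{where}
\begin{equation}\label{neff}
1+2n_{\rm eff}=(1+2\bar n)\coth\frac{\pi\omega}{\kappa},\qquad
\bar n=\int_0^\infty\frac{2p\,e^{-p^2}\,dp}{e^{p/\Theta}-1},\qquad
\Theta=\frac{T}{c_H}\sqrt{\frac\nu{2\kappa}} .
\end{equation}

The number $\bar n$ is the thermal occupation of sound at wave numbers of order $\sqrt{\kappa/\nu}$, where the redshift overtakes the viscous damping. The horizon amplifies it as it amplifies the vacuum. This is the mechanism examined in two dimensions in Refs.~\cite{ABP,RP}. Equation (\ref{neff}) shows that the factor is the same for every partial wave, and that it depends on the flow only through $\kappa$ and $c_H$.

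For $\Theta\ll1$ we have $\bar n\simeq\pi^2\Theta^2/3$. The Planck term of Theorem 1 therefore dominates $n_{\rm eff}$ at $\omega\sim\kappa$ whenever $T\ll c_H\sqrt{\kappa/\nu}$, even if $T\gg T_H$. For $\Theta\gg1$ we have $1+2\bar n=2\sqrt\pi\,\Theta+O(1/\Theta)$. The frequency dependence $\coth(\pi\omega/\kappa)$ persists, and its coefficient is of order $T\nu^{1/2}$, which exceeds the error $T\nu^{3/4}$. For $\omega\ll\kappa$ one then has $n_{\rm eff}\simeq T_{\rm eff}/\omega$, with
\begin{equation}
T_{\rm eff}=\frac{T}{c_H}\sqrt{\frac{\nu\kappa}{2\pi}} .
\end{equation}
Planck's constant has dropped out. For the canonical black hole $T_{\rm eff}=T/\sqrt{\pi\,\mathrm{Re}}$, where $\mathrm{Re}=cr_0/\nu$ is the Reynolds number at the horizon.

\section{Conclusions}

We have obtained the Hawking spectrum of Unruh's and canonical acoustic black holes from the equations of a damped and noisy fluid, in three space dimensions and with backscattering. The temperatures $a/2\pi$ and $c/\pi r_0$ of the anomaly and tunneling methods are correct in the limit of small viscosity. The error in the spectrum is of order $\nu$, uniformly over the relaxation laws (\ref{disc}). In a warm Newtonian fluid the spectrum is multiplied by the factor in Eq.~(\ref{neff}), which interpolates between the quantum effect and a classical one.

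The results concern linear potential perturbations, so vortical and entropy fluctuations are not included. The constants depend on $l$, on the frequency interval and on the cutoff $b$. We therefore make no claim about the luminosity summed over all modes. Both theorems describe the stationary solution. We have excluded growing modes only for the canonical flow, and we have not estimated the rate at which the stationary regime is reached. It would be interesting to find out whether the anomaly identity, which is exact at every viscosity, also controls the total luminosity.

\end{document}
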